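\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[A short construction of $\lambda$-tori]
{A short construction of embedded $\lambda$-tori in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent In this paper, we give a short proof of the theorem of Cheng and Wei that $\mathbb{R}^{n+1}$ contains an embedded rotational $\lambda$-torus for all $n\geq 2$ and $\lambda>0$. A lower bound for the curvature of the profile curve reduces the theorem to the intermediate value theorem on an explicit interval.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
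Let $X:M\to\mathbb{R}^{n+1}$ be a hypersurface with unit normal vector $N$ and mean curvature $H$. It is a {\it $\lambda$-hypersurface} if
\begin{equation}\label{eq:lambda}
\langle X,N\rangle+H=\lambda
\end{equation}
for a constant $\lambda$. This equation comes from the work of Cheng and Wei \cite{CW1} on the weighted volume-preserving mean curvature flow. It describes the critical points of the weighted area $\int_M e^{-|X|^2/2}d\mu$ under variations which fix the weighted volume.

\begin{remark}
For $\lambda=0$, \eqref{eq:lambda} is the equation of self-shrinkers. Reversing $N$ changes the sign of $\lambda$. As in \cite{CW2}, compact embedded hypersurfaces are oriented by the inward normal.
\end{remark}

\begin{example}
For $1\leq k\leq n$, the product $S^k(a)\times\mathbb{R}^{n-k}$ satisfies \eqref{eq:lambda} exactly when $a^2+\lambda a=k$.
\end{example}

\noindent
Angenent \cite{A} found an embedded self-shrinker of type $S^1\times S^{n-1}$ by a shooting method. Other constructions for $\lambda=0$ are due to Drugan and Nguyen \cite{DN} and to Peng \cite{P1}. Cheng and Wei \cite{CW2} obtained such a torus for every $\lambda>0$, and Ross \cite{Ro} obtained $\lambda$-hypersurfaces of type $S^1\times S^k\times S^k$. Recently, following Riedler \cite{Ri}, Lai and Wei \cite{LW} recovered both results from a more general construction based on isoparametric hypersurfaces. For tori with $\lambda<0$, see Cheng, Lai and Wei \cite{CLW}.

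\noindent
Our aim is a simple proof of the theorem of \cite{CW2}, in the following form.

\begin{theorem}\label{thm:main}
Let $n\geq 2$ and $\lambda>0$. Then there is an embedded rotational $\lambda$-hypersurface
\[
X:S^1\times S^{n-1}\to\mathbb{R}^{n+1}
\]
whose profile curve is closed and strictly convex.
\end{theorem}

\noindent
As in \cite{A,CW2}, we shoot a profile curve horizontally from the $r$-axis and close it by reflection. The proofs in \cite{CW2,LW} distinguish the possible behaviors of this curve, study its asymptotics for extreme initial heights, and define a critical height as a supremum or an infimum. They must then show that the critical curve does not degenerate. We need none of these steps. In Section 3 we show that {\it every} curve starting at a height $\delta\leq\sqrt{n-1}$ turns through the angle $\pi$ with positive curvature, so that the end point of this half turn is continuous in $\delta$. In Section 4 we give two explicit heights whose end points lie on opposite sides of the $r$-axis. Besides calculus, only the basic existence, uniqueness and continuous dependence theorems for ordinary differential equations are used.

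\noindent
Both lemmas of Section 3 have predecessors. For $\lambda=0$, the monotonicity behind Lemma \ref{lem:lower} is proved by Peng \cite[Lemma 2.1]{P2} in work on the uniqueness of Angenent's torus; Peng notes that the underlying identity also appears, for $n=2$, in Duan \cite{D}. We observe that the terms containing $\lambda>0$ have the favorable sign, which gives the uniform curvature bound $\kappa\geq\lambda$ up to the vertical tangent. Lemma \ref{lem:turn} uses an integrated form of the known fact that convexity persists beyond a vertical tangent; see Drugan and Kleene \cite{DK} for $\lambda=0$ and \cite[Corollary 3.1]{CLW} in general. Both lemmas are proved here in full.

\section{Equations of the profile curve}

\noindent
Throughout, $\lambda>0$ and $m=n-1\geq1$. Let $\gamma(s)=(x(s),r(s))$ be a curve in the half plane $r>0$, with arc length $s$, unit tangent vector $(x',r')=(\cos\theta,\sin\theta)$ and signed curvature $\kappa=\theta'$. It generates the rotational hypersurface
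\begin{equation}\label{eq:X}
X(s,\alpha)=(x(s),r(s)\alpha),\qquad \alpha\in S^{n-1}(1).
\end{equation}
For the normal $N=(-\sin\theta,\alpha\cos\theta)$, one has
\[
H=\kappa-\frac{m\cos\theta}{r},\qquad \langle X,N\rangle=r\cos\theta-x\sin\theta .
\]
Hence \eqref{eq:lambda} is equivalent to the system
\begin{equation}\label{eq:ode}
\begin{cases}
x'=\cos\theta,\qquad r'=\sin\theta,\\[1mm]
\theta'=\kappa=x\sin\theta+\Bigl(\dfrac mr-r\Bigr)\cos\theta+\lambda .
\end{cases}
\end{equation}
For $0<\delta\leq\sqrt m$, let $\gamma_\delta=(x_\delta,r_\delta)$ be the curve given by the solution with
\[
(x,r,\theta)(0)=(0,\delta,0).
\]
We consider only this range of $\delta$, and we often omit the subscript. Since $\kappa(0)\geq\lambda>0$, the following definition makes sense.

\begin{definition}
Let $[0,s_1)$, where $s_1=s_1(\delta)\in(0,\infty]$, be the largest interval on which the solution exists and satisfies $\kappa>0$ and $\theta<\pi$.
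\end{definition}

\noindent
On this interval $\theta$ and $r$ are strictly increasing. In particular, $r\geq\delta$.

\section{A lower bound of the curvature $\kappa$}

\begin{lemma}\label{lem:lower}
At every $s\in[0,s_1)$ with $\theta\leq\pi/2$, we have
\begin{equation}\label{eq:lower}
\kappa\geq\lambda+(m-\delta^2)\frac{\cos\theta}{r}\geq\lambda .
\end{equation}
\end{lemma}

\begin{proof}
By continuity, it suffices to treat the arc on which $\theta<\pi/2$. There $r$ is a function of $x\geq0$, with $r_x=\tan\theta$ and $r_{xx}=\kappa\sec^3\theta$. Put
\[
v=\frac{r^2}{2},\qquad z=m-2v+xv_x .
\]
The last equation of \eqref{eq:ode} becomes
\begin{equation}\label{eq:kz}
\kappa=\lambda+z\,\frac{\cos\theta}{r},
\end{equation}
and therefore
\[
1+v_{xx}=(1+r\kappa\sec\theta)\sec^2\theta=(1+z+\lambda r\sec\theta)\sec^2\theta .
\]
The factor in parentheses is positive because $\kappa>0$, and both $r$ and $\sec\theta$ increase with $x$. Differentiating the last expression, we thus get $v_{xxx}\geq z_x\sec^2\theta$. Since $z_x=xv_{xx}-v_x$, it follows that
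\[
z_x(0)=0,\qquad z_{xx}=xv_{xxx}\geq (x\sec^2\theta)\,z_x .
\]
So $z_x\exp\bigl(-\int_0^x t\sec^2\theta(t)\,dt\bigr)$ is nondecreasing and vanishes at $x=0$. Hence $z_x\geq0$ and $z\geq z(0)=m-\delta^2\geq0$. Now \eqref{eq:kz} gives \eqref{eq:lower}.
\end{proof}

\begin{lemma}\label{lem:turn}
The number $s_1$ is finite, the solution extends beyond $s_1$, and
\[
\theta(s_1)=\pi,\qquad \kappa>0\ \text{ on }[0,s_1].
\]
\end{lemma}

\begin{proof}
The weight $W=r^me^{-(x^2+r^2)/2}$ is positive and bounded on the half plane. Differentiating \eqref{eq:ode}, we find
\[
\kappa'=\Bigl[x\cos\theta+\Bigl(r-\frac mr\Bigr)\sin\theta\Bigr]\kappa-\frac{m}{r^2}\sin\theta\cos\theta .
\]
The bracket equals $-W'/W$, so
\[
(W\kappa)'=-\frac{mW}{r^2}\sin\theta\cos\theta\geq0\qquad\text{when }\frac\pi2\leq\theta\leq\pi .
\]
Thus, if $\theta(s_0)=\pi/2$ for some $s_0<s_1$, then $\kappa\geq (W\kappa)(s_0)/\sup W>0$ on $[s_0,s_1)$. Together with Lemma \ref{lem:lower}, this shows that, whether or not such an $s_0$ exists, $\kappa\geq c$ on $[0,s_1)$ for some constant $c>0$.

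Since $\theta<\pi$, we get $s_1\leq\pi/c$. The curve has unit speed and $r\geq\delta$, so the solution stays in a compact subset of the domain of \eqref{eq:ode} and extends beyond $s_1$. As $\kappa(s_1)\geq c$, the maximality of $s_1$ forces $\theta(s_1)=\pi$.
\end{proof}

\noindent
By Lemma \ref{lem:turn}, we can use $\theta\in[0,\pi]$ as the parameter of $\gamma_\delta([0,s_1])$. Then
\begin{equation}\label{eq:theta}
\frac{dx}{d\theta}=\frac{\cos\theta}{\kappa},\qquad \frac{dr}{d\theta}=\frac{\sin\theta}{\kappa},
\end{equation}
where $\kappa=\kappa(x,r,\theta)$ is given by \eqref{eq:ode}. This system is smooth on the open set $\{r>0,\ \kappa>0\}$, and each of our solutions stays in this set for $0\leq\theta\leq\pi$. By continuous dependence on initial values, {\it the value $x_\delta(s_1)$ of $x$ at $\theta=\pi$ is a continuous function of $\delta\in(0,\sqrt m\,]$.}

\section{The sign of $x_\delta(s_1)$}

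\begin{lemma}\label{lem:plus}
For $\delta=\sqrt m$, we have $x_\delta(s_1)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ode},
\[
\bigl(e^{-x^2/2}\sin\theta\bigr)'=\lambda e^{-x^2/2}x'-e^{-x^2/2}\Bigl(r-\frac mr\Bigr)\cos^2\theta .
\]
Since $\sin\theta$ vanishes at $s=0$ and at $s=s_1$, integration gives
\[
\lambda\int_0^{x_\delta(s_1)}e^{-t^2/2}\,dt=\int_0^{s_1}e^{-x^2/2}\Bigl(r-\frac mr\Bigr)\cos^2\theta\,ds .
\]
The right side is positive because $r>\sqrt m$ on $(0,s_1]$.
\end{proof}

\noindent
Next, put
\[
C=1+\lambda+\sqrt m+\frac2\lambda,\qquad \delta_0=\frac{\lambda}{4C^2}.
\]
Since $C>1$ and $C>\lambda$, we have $\delta_0<\lambda$ and $\delta_0<1\leq\sqrt m$.

\begin{lemma}\label{lem:minus}
For $\delta=\delta_0$, we have $x_\delta(s_1)<0$.
\end{lemma}

\begin{proof}
First let $0\leq\theta\leq\pi/2$. Since $\delta^2/r\leq\delta<\lambda$ and $m\geq1$, \eqref{eq:lower} gives $\kappa\geq(\cos\theta)/r$. Hence
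\[
(r\cos\theta)'=(\cos\theta-r\kappa)\sin\theta\leq0,
\]
so that $r\cos\theta\leq\delta$ and $\kappa\geq(\cos^2\theta)/\delta$. Multiplying the last inequality by $\kappa\geq\lambda$ and taking square roots, we obtain $\kappa\geq2C\cos\theta$. By \eqref{eq:theta}, the maximum $a$ of $x$ on $[0,s_1]$ is attained at $\theta=\pi/2$, and
\begin{equation}\label{eq:a}
a=\int_0^{\pi/2}\frac{\cos\theta}{\kappa}\,d\theta\leq\frac{\pi}{4C}<\frac1C<1 .
\end{equation}

Suppose now that $x_\delta(s_1)\geq0$. Then $0\leq x\leq a$ on $[0,s_1]$. Wherever $r\geq\sqrt m$, we have $\kappa\geq\lambda$: for $\theta\leq\pi/2$ this is \eqref{eq:lower}, and for $\theta\geq\pi/2$ the first two terms of $\kappa$ in \eqref{eq:ode} are nonnegative. So $dr/d\theta\leq(\sin\theta)/\lambda$ at these points. Since $r$ starts below $\sqrt m$, this yields $r\leq\sqrt m+2/\lambda$ on $[0,s_1]$. For $\pi/2\leq\theta\leq\pi$, \eqref{eq:ode} now gives $\kappa\leq x+r+\lambda\leq C$. Therefore, by \eqref{eq:theta} and \eqref{eq:a},
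\[
x_\delta(s_1)=a-\int_{\pi/2}^{\pi}\frac{|\cos\theta|}{\kappa}\,d\theta\leq a-\frac1C<0,
\]
which is a contradiction.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:plus} and \ref{lem:minus}, the continuous function $\delta\mapsto x_\delta(s_1)$ has a zero $\delta^*\in(\delta_0,\sqrt m)$. Consider the solution with $\delta=\delta^*$. The system \eqref{eq:ode} and the initial values are invariant under $(s,x,r,\theta)\mapsto(-s,-x,r,-\theta)$. Hence the solution exists on $[-s_1,s_1]$, with $r$ even and $x$, $\theta$ odd, and its values at $s=\pm s_1$ are $(0,r(s_1),\pm\pi)$. As \eqref{eq:ode} is $2\pi$-periodic in $\theta$, uniqueness shows that $\gamma_{\delta^*}$ is a smooth closed curve of period $2s_1$, contained in $r\geq\delta^*>0$.

On $(0,s_1)$, $r$ is strictly increasing, and $x>0$ because $x$ first increases from $0$ and then decreases to $0$. The other half of the curve is the mirror image of this arc and lies in $x<0$. Thus $\gamma_{\delta^*}$ is simple. Since $\kappa>0$, it is strictly convex and $N$ points inward. The map \eqref{eq:X} is then an injective immersion of the compact manifold $(\mathbb{R}/2s_1\mathbb{Z})\times S^{n-1}$, hence an embedding, and it satisfies \eqref{eq:lambda} by \eqref{eq:ode}.
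\end{proof}

\end{document}
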